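\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\ho}{\operatorname{h}}
\newcommand{\so}{\operatorname{s}}
\newcommand{\cat}{{}^\frown}

\title[The weak sequential order of orbits]{A transfinite hypercyclicity criterion and the weak sequential order of orbits in classical Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to an operator two ordinals. They count how many times weak limits of sequences have to be adjoined to an orbit, or to a projective orbit, before the whole space is reached. We prove that every pair of countable ordinals allowed by the obvious inequality is attained by an invertible operator on Hilbert space, on $L^p[0,1]$ for $1\le p<\infty$, and on every separable infinite dimensional $C(K)$ space. In particular, weak sequential hypercyclicity and supercyclicity are strictly weaker than their $1$-sequential versions, which answers two questions of Shkarin. We also show that the weakly sequentially hypercyclic operators do not form an analytic set.
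\end{abstract}

\maketitle
\noindent\textbf{MSC2020:} Primary: 47A16, 47B37. Secondary: 46B10, 03E15.\\
\textbf{Key words and phrases:} Weak sequential hypercyclicity, weak supercyclicity, operator weighted shift, sequential order.

\section{Introduction}

Throughout, $T$ is a bounded operator on a separable infinite dimensional Banach space $X$ over $\K=\mathbb R$ or $\mathbb C$. It is hypercyclic if some orbit $\Orb_T(x)=\{T^nx:n\ge0\}$ is dense, and supercyclic if some projective orbit $\K\Orb_T(x)$ is dense. We refer to \cite{BM} for the general theory. Chan and Sanders \cite{CS} discovered that a non-hypercyclic operator may have a weakly dense orbit. Since the weak topology is not metrizable, it is natural to ask for density by means of sequences, and this can be done in two ways. B\`es, Chan and Sanders \cite{BCS} require every vector to be the weak limit of a sequence taken from the orbit. Shkarin \cite{Sh} calls such operators \emph{weakly $1$-sequentially hypercyclic}. He calls $T$ \emph{weakly sequentially hypercyclic} if some orbit lies in no proper weakly sequentially closed set. Projective orbits give the corresponding notions of supercyclicity. In \cite[Section 6]{Sh} he raised the following problems.
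\begin{itemize}
\item[(Q1)] Is there a weakly sequentially hypercyclic operator which is not weakly $1$-sequentially hypercyclic?
\item[(Q2)] Is there a weakly sequentially supercyclic operator which is not weakly $1$-sequentially supercyclic?
\end{itemize}
The second one is asked again in Kubrusly's survey \cite{Ku}, and we know of no published answer to either. Scalar bilateral weighted shifts on $\ell^p$ or $c_0$ cannot provide examples, because for them both sequential notions coincide with the norm one, see \cite{BCS} and \cite[Proposition 1.4]{Sh}. The same collapse occurs for all operators on a space with the Schur property.

The following definition measures the gap between the two notions.

\begin{defn}\label{def}
For $A\subset X$, let $A^{(0)}$ be the norm closure of $A$. For a countable ordinal $\alpha\ge1$, let $A^{(\alpha)}$ be the set of weak limits of sequences in $\bigcup_{\beta<\alpha}A^{(\beta)}$. We denote by $\ho(T)$ the least $\alpha$ such that $\Orb_T(x)^{(\alpha)}=X$ for some $x$, and by $\so(T)$ the least $\alpha$ such that $(\K\Orb_T(x))^{(\alpha)}=X$ for some $x$. If there is no such $\alpha$, the value is $\infty$.
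\end{defn}

Thus $T$ is hypercyclic when $\ho(T)=0$, weakly $1$-sequentially hypercyclic when $\ho(T)\le1$, and weakly sequentially hypercyclic when $\ho(T)<\infty$ (Proposition \ref{derived}). The ordinal $\so(T)$ describes supercyclicity in the same way, and $\so(T)\le\ho(T)$. Our upper bounds come from the next statement.

\begin{thm}[Transfinite Hypercyclicity Criterion]\label{criterion}
Let $\alpha$ be a countable ordinal, let $\D_1\subset X$ be dense and let $\D_2\subset X$ satisfy $\D_2^{(\alpha)}=X$. Suppose that for each $y\in\D_2$ there are an increasing sequence of integers $(n_k)_k$ and vectors $(w_k)_k$, both depending on $y$, such that, in norm,
\begin{enumerate}
\item $T^{n_k}x\to0$ for all $x\in\D_1$,
\item $T^{n_k}w_k\to y$,
\item $w_k\to0$.
\end{enumerate}
Then $\ho(T)\le\alpha$. If \textup{(3)} is replaced by
\begin{enumerate}
\item[$(3')$] $(w_k)_k$ is bounded,
\end{enumerate}
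then $\so(T)\le\alpha$. In both cases the same bound holds for $T\oplus R$, where $R$ is any mixing operator on a separable Banach space.
\end{thm}

Our main result says that, on a large class of spaces, $\so\le\ho$ is the only restriction on the two ordinals.

\begin{thm}\label{main}
Assume that the separable Banach space $X$ has a complemented subspace isomorphic to $c_0(Y)$ or to $\ell^p(Y)$, where $1\le p<\infty$ and $Y$ fails the Schur property. Let $\gamma\le\alpha$ be countable ordinals or $\infty$. Then there is an invertible operator $T$ on $X$ with
\[\so(T)=\gamma\qquad\text{and}\qquad\ho(T)=\alpha.\]
Moreover, for every $x\in X$, the set $\Orb_T(x)^{(\beta)}$ is nowhere dense in norm when $\beta<\alpha$, and so is $(\K\Orb_T(x))^{(\beta)}$ when $\beta<\gamma$.
\end{thm}

Taking $\gamma=\alpha=2$, we answer (Q1) and (Q2) affirmatively with a single Hilbert space operator. The construction also has a descriptive consequence. Here $\mathcal L(X)$ carries the standard Borel structure generated by the strong operator topology.

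\begin{thm}\label{analytic}
Let $X$ be as in Theorem \ref{main}. Neither the set of weakly sequentially hypercyclic operators nor the set of weakly sequentially supercyclic operators is analytic in $\mathcal L(X)$. In particular, these sets are not Borel.
\end{thm}

The method comes from the theory of $\varepsilon$-hypercyclic operators. It was devised by Badea, Grivaux and M\"uller \cite{BGM}, adapted to Hilbert space by Bayart \cite{B}, and extended to sums of Banach spaces by Tapia-Garc\'ia \cite{TG}. One takes a shift with operator weights whose products, on the $k$-th block of indices, contract a hyperplane tilted towards a fresh basis vector. A target can then be reached only after an error along that vector has been added to it. Theorem \ref{criterion} is modelled on the criterion of \cite{TG}, in which each time serves its own target, and the use of a direct sum to handle complemented subspaces is also taken from there.

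On Hilbert space the errors in \cite{B,TG} are bounded and weakly null. The value $\ho(T)=1$ is therefore implicit in those papers, and our contribution concerns the higher orders. We iterate the tilt along a tree, with slopes that grow with the parent node. The rigidity this produces is that of von Neumann's set $\{e_n+ne_m\}$ and of the Arhangel'ski\u{\i}--Franklin space \cite{AF}; see \cite{O} for transfinite sequential closures in Banach space theory. The point is to impose it on all orbits of one operator.

Section \ref{s2} fixes the notation and Section \ref{s3} proves the criterion. The operators are built in Section \ref{s4}, which ends with the proof of Theorem \ref{main}. Section \ref{s5} contains the proof of Theorem \ref{analytic}. Some elementary facts used along the way are proved in Section \ref{s6}.

\section{Notation and Preliminaries}\label{s2}

A Banach space has the Schur property if its weakly convergent sequences converge in norm. An operator $R$ is mixing if, for all nonempty open sets $U$ and $V$, the set $R^n(U)$ meets $V$ for all large $n$. For $f\in Y^*$ and $e\in Y$, we write $f\otimes e$ for the operator $h\mapsto f(h)e$. The sums $\ell^p(Y)$ and $c_0(Y)$ are indexed by $\Z$.

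The sets $A^{(\alpha)}$ are numbered like the Baire classes. If one prefers to take plain unions at limit ordinals, each infinite $\alpha$ has to be replaced by $\alpha+1$.

Let $\TT$ be the tree of finite sequences of positive integers. Its root, the empty sequence, is denoted by $\oo$. We write $r\preceq t$ when $r$ is an initial segment of $t$. The nodes $s\cat n$, $n\ge1$, are the children of $s$, and $s$ is their parent.

\begin{defn}
For $L\subset\TT$, put $L^{[0]}=L$. For a countable ordinal $\alpha\ge1$, put $L^{[<\alpha]}=\bigcup_{\beta<\alpha}L^{[\beta]}$ and
\[L^{[\alpha]}=L^{[<\alpha]}\cup\{s\in\TT:\ s\text{ has infinitely many children in }L^{[<\alpha]}\}.\]
The rank $\rho(L)$ is the least $\alpha$ such that $\oo\in L^{[\alpha]}$, or $\infty$ if there is none.
\end{defn}

\section{The transfinite hypercyclicity criterion}\label{s3}

\begin{proof}[Proof of Theorem \ref{criterion}]
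Let $R$ be mixing on a separable Banach space $G$. We allow $G=\{0\}$, which gives the statement about $T$ itself. Put $S=T\oplus R$ and equip $X\oplus G$ with the maximum norm. Let $\Gamma=\{1\}$ under hypothesis (3), and $\Gamma=\K$ under $(3')$.

For $(y,v)\in\D_2\times G$ and $\delta>0$, consider the open set
\[O(y,v,\delta)=\{\xi\in X\oplus G:\ \|\lambda S^n\xi-(y,v)\|<\delta\text{ for some }n\ge0,\ \lambda\in\Gamma\}.\]
We show that it is dense. Fix $x\in\D_1$, $\eta>0$ and a nonempty open set $U\subset G$, and take the sequences $(n_k)_k$, $(w_k)_k$ attached to $y$. Under (3) let $\lambda=1$. Under $(3')$ choose $\lambda>0$ with $\sup_k\|w_k\|<\lambda\eta$. In both cases $\|\lambda^{-1}w_k\|<\eta$ for large $k$, and
\[\lambda T^{n_k}(x+\lambda^{-1}w_k)\longrightarrow y.\]
Since $R$ is mixing, for large $k$ there is $g_k\in U$ with $\|\lambda R^{n_k}g_k-v\|<\delta$. Hence $(x+\lambda^{-1}w_k,g_k)\in O(y,v,\delta)$ for large $k$, and density follows.

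Let $(y,v)$ run through a countable dense subset of $\D_2\times G$, and $\delta$ through the positive rationals. By Baire's theorem, some $\xi$ belongs to all these sets. Then $\D_2\times G\subset(\Gamma\Orb_S(\xi))^{(0)}$, and Proposition \ref{derived} gives
\[(\Gamma\Orb_S(\xi))^{(\alpha)}\supset(\D_2\times G)^{(\alpha)}\supset\D_2^{(\alpha)}\times G=X\oplus G.\qedhere\]
\end{proof}

\section{Construction of operators with prescribed orders}\label{s4}

We first record the classical spaces covered by our results.

\begin{cor}
The conclusions of Theorems \ref{main} and \ref{analytic} hold for
\begin{enumerate}
\item $\ell^p$ with $1<p<\infty$, and $L^p[0,1]$ with $1\le p<\infty$,
\item every separable space containing $c_0$, and in particular $C(K)$ for every infinite compact metric space $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Each space $X$ in (1) fails the Schur property and is isomorphic to $\ell^p(X)$. In (2), the copy of $c_0$ is complemented by Sobczyk's theorem, fails the Schur property, and is isomorphic to $c_0(c_0)$. These facts can be found in \cite{AK}.
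\end{proof}

The space $\ell^1$ has to be excluded, since there $\ho$ and $\so$ only take the values $0$ and $\infty$. Theorem \ref{main} will be deduced from the following more precise statement.

\begin{thm}\label{technical}
Let $Y$ be a separable Banach space without the Schur property, and let $E$ be $c_0(Y)$ or $\ell^p(Y)$, $1\le p<\infty$. To each pair $L\subset L'$ of subsets of $\TT$ one can associate an invertible operator $T=T_{L,L'}$ on $E$ with the following properties.
\begin{enumerate}
\item[(i)] If $\rho(L)<\infty$, then $T$ satisfies the hypotheses of Theorem \ref{criterion} with $\alpha=\rho(L)$. If $\rho(L')<\infty$, then it satisfies their version with $(3')$ and $\alpha=\rho(L')$.
\item[(ii)] For every $x\in E$, the set $\Orb_T(x)^{(\beta)}$ is nowhere dense if $\beta<\rho(L)$, and $(\K\Orb_T(x))^{(\beta)}$ is nowhere dense if $\beta<\rho(L')$.
\item[(iii)] The map $L\mapsto T_{L,L}$ is continuous from $\{0,1\}^{\TT}$ to the strong operator topology.
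\end{enumerate}
In particular, $\ho(T)=\rho(L)$ and $\so(T)=\rho(L')$.
\end{thm}

The operator is defined in the first part of the proof. Its properties are checked in the second part, in three steps.

\medskip
\textbf{First part.} Since $\TT$ is countable, Proposition \ref{biorth} provides a biorthogonal system $(e_r,e_r^*)_{r\in\TT}$ in $Y\times Y^*$ with $\|e_r\|=1$ and $b:=\sup_r\|e_r^*\|<\infty$. Along every sequence of distinct nodes, $e_r\to0$ weakly and $e_r^*\to0$ weak$^*$.

For a node $r=(n_1,\dots,n_j)\ne\oo$, define
\[c_r=1+n_1+\dots+n_{j-1},\qquad\psi_r=e_r^*-c_re_\oo^*,\qquad N_r=\psi_r\otimes e_r.\]
The slope $c_r$ depends only on the parent of $r$. Nodes with bounded slopes have only finitely many possible parents. Note also that $\|\psi_r\|\le2bc_r$.

For $r,r'\ne\oo$ we have $\psi_r(e_{r'})=\delta_{r,r'}$. So the $N_r$ are projections, and $N_rN_{r'}=0$ when $r\ne r'$. For $t\in\TT$, set
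\[P_t=\sum_{\oo\ne r\preceq t}N_r,\qquad Q_t=I-P_t,\qquad M_t=\ker P_t=\bigcap_{\oo\ne r\preceq t}\ker\psi_r.\]
In particular $P_\oo=0$ and $M_\oo=Y$. The $P_t$ are mutually commuting projections, and
\begin{equation}\label{psiP}
\psi_r\circ P_t=\psi_r,\qquad\psi_r\circ Q_t=0\qquad(\oo\ne r\preceq t).
\end{equation}
Let $\kappa_t=\|P_t\|+\|Q_t\|\ge1$ and $\theta_t=\kappa_t/(\kappa_t+1)$.

Fix a sequence $(t_k)_{k\ge1}$ in which every node occurs infinitely often. Put $a_0=0$ and choose integers $a_k$ successively, so large that
\begin{equation}\label{ak}
a_k>3a_{k-1},\qquad a_k\ge\max\{k,\kappa_{t_k}\},\qquad a_k\,\theta_{t_k}^{\,a_k-k}\le\frac1k.
\end{equation}
The blocks $I_k=[a_k,3a_k]\cap\Z$ are pairwise disjoint. Nothing so far depends on $L$ or $L'$. These sets enter through the numbers
\[\varepsilon_k=\begin{cases}0&\text{if }t_k\in L,\\ \kappa_{t_k}/a_k&\text{if }t_k\in L'\setminus L,\\ 1&\text{if }t_k\notin L'.\end{cases}\]
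For $m\in I_k$, define
\[d_m=\max\bigl\{\theta_{t_k}^{\,a_k-|m-2a_k|},\ \varepsilon_k\bigr\}\in(0,1],\qquad V_m=P_{t_k}+d_mQ_{t_k},\]
so that $V_m^{-1}=P_{t_k}+d_m^{-1}Q_{t_k}$. For all other $m\in\Z$, let $V_m=I$. Observe that $V_m=I$ at both ends of each block, and on the whole of $I_k$ if $t_k\notin L'$. Finally, let
\[\omega_m=\begin{cases}1+m&\text{if }m\ge0,\\ (1+|m|)^{-1}&\text{if }m<0,\end{cases}\qquad W_m=\omega_mV_m.\]
Every $W_m$ commutes with every $P_t$, and $W_0=I$. The operator $T$ is the bilateral weighted shift
\[(Tu)_m=W_mW_{m+1}^{-1}u_{m+1},\qquad u=(u_m)_{m\in\Z}\in E.\]

\medskip
\textbf{Second part.} \emph{Step 1: $T$ is bounded and invertible.}

\begin{prop}\label{bounded}
We have $\|T\|\le4$ and $\|T^{-1}\|\le4$, and
\begin{equation}\label{powers}
(T^nu)_m=W_mW_{m+n}^{-1}u_{m+n}\qquad(m,n\in\Z).
\end{equation}
Moreover, $\|W_m^{-1}\|\le1$ for each $m\ge0$ that belongs to no block $I_k$ with $t_k\in L$.
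\end{prop}

\begin{proof}
If $m$ and $m+1$ are not in the same block, then $V_m=V_{m+1}=I$. If both are in $I_k$ and $t=t_k$, then $q=d_m/d_{m+1}$ lies in $[\theta_t,\theta_t^{-1}]$, and
\[(V_mV_{m+1}^{-1})^{\pm1}=I+(q^{\pm1}-1)Q_t.\]
These operators have norm at most $2$, because $|q^{\pm1}-1|\le1/\kappa_t$. Since $1\le\omega_{m+1}/\omega_m\le2$, the weights of $T$ and their inverses have norm at most $4$. Formula \eqref{powers} follows by telescoping.

The last assertion is clear when $V_m=I$. Otherwise $m\in I_k$ with $t_k\in L'\setminus L$, and then $\|V_m^{-1}\|\le\kappa_{t_k}/\varepsilon_k=a_k\le\omega_m$.
\end{proof}

\emph{Step 2: lower bounds.} For $t\ne\oo$ and $h\in Y$, put
\[\Delta_t(h)=\max_{\oo\ne r\preceq t}\frac{|\psi_r(h)|}{c_r},\]
so that $M_t=\{h:\Delta_t(h)=0\}$. The next proposition shows that, outside $\ker e_\oo^*$, a weak limit climbs at most one level of the tree.

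\begin{prop}\label{onestep}
Let $\Lambda\subset\TT\setminus\{\oo\}$. Suppose that $h_j\to h$ weakly in $Y$, that $e_\oo^*(h)\ne0$, and that $\Delta_{\tau_j}(h_j)\to0$ for some nodes $\tau_j\in\Lambda$. Then $h\in M_s$ for a node $s$ which either belongs to $\Lambda$ or has infinitely many children in $\Lambda$. If $h_j\to h$ in norm, then $s$ can be taken in $\Lambda$.
\end{prop}

\begin{proof}
Taking $r=\tau_j$ in the definition of $\Delta_{\tau_j}$, we obtain
\begin{equation}\label{slope}
\frac{e_{\tau_j}^*(h_j)}{c_{\tau_j}}\longrightarrow e_\oo^*(h)\ne0.
\end{equation}
The numerators are bounded, hence so are the slopes $c_{\tau_j}$. After passing to a subsequence, all the $\tau_j$ have the same parent $s$, and they are either all equal or pairwise distinct.

If they all equal $t$, then $\psi_r(h)=\lim_j\psi_r(h_j)=0$ for $\oo\ne r\preceq t$. So $h\in M_t$ with $t\in\Lambda$. If they are pairwise distinct, the same argument gives $h\in M_s$, and $s$ has infinitely many children in $\Lambda$. This second case is impossible under norm convergence, since
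\[|e_{\tau_j}^*(h_j)|\le b\|h_j-h\|+|e_{\tau_j}^*(h)|\longrightarrow0\]
would contradict \eqref{slope}.
\end{proof}

Let $\pi:E\to Y$ be the coordinate map $\pi u=u_0$, and fix $x\in E$. We treat orbits and projective orbits together. Until the end of this step, $(A,\Lambda)$ denotes either of the pairs
\[(\Orb_T(x),L)\qquad\text{or}\qquad(\K\Orb_T(x),L'),\]
and we assume that $\oo\notin\Lambda$. If $\oo\in\Lambda$, then $\rho(\Lambda)=0$ and there is no lower bound to prove.

\begin{prop}\label{orbit}
Let $(u^j)_j\subset A$ converge weakly to a vector $u\notin A$ with $\pi u\ne0$. Then there are nodes $\tau_j\in\Lambda$, defined for large $j$, such that $\Delta_{\tau_j}(\pi u^j)\to0$.
\end{prop}

\begin{proof}
Write $u^j=\lambda_jT^{p_j}x$, with $\lambda_j=1$ in the case of the orbit. Since $u\notin A$, we have $x\ne0$ and $p_j\to\infty$. Indeed, otherwise a subsequence of $(u^j)_j$ would lie in a single point, or a single line, contained in $A$.

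Choose $m$ with $x_m\ne0$. For $p_j>m$, formula \eqref{powers} at the negative index $m-p_j$ gives
\[\|u^j\|\ge\frac{|\lambda_j|}{1+p_j-m}\,\|W_m^{-1}x_m\|.\]
As $(u^j)_j$ is bounded, there is $K\ge1$ such that $|\lambda_j|\le K\omega_{p_j}$ for all $j$. By \eqref{powers} at the index $0$,
\begin{equation}\label{zero}
\pi u^j=\lambda_jW_{p_j}^{-1}x_{p_j}=\frac{\lambda_j}{\omega_{p_j}}\,V_{p_j}^{-1}x_{p_j}.
\end{equation}

Suppose that $p_j$ belongs to no block $I_k$ with $t_k\in\Lambda$. Then $\|\pi u^j\|\le K\|x_{p_j}\|$. For the orbit this follows from Proposition \ref{bounded}, and for the projective orbit from $V_{p_j}=I$. Since $\|x_{p_j}\|\to0$ and $\pi u\ne0$, this happens for only finitely many $j$.

For the remaining $j$, let $I_k$ be the block containing $p_j$ and put $\tau_j=t_k\in\Lambda$. If $\oo\ne r\preceq\tau_j$, then $\psi_r\circ V_{p_j}^{-1}=\psi_r$ by \eqref{psiP}. Hence \eqref{zero} yields
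\[|\psi_r(\pi u^j)|\le K|\psi_r(x_{p_j})|\le2bKc_r\|x_{p_j}\|.\]
Therefore $\Delta_{\tau_j}(\pi u^j)\le2bK\|x_{p_j}\|\to0$.
\end{proof}

For $\Omega\subset\TT$, define $F(\Omega)=\ker e_\oo^*\cup\bigcup_{t\in\Omega}M_t$.

\begin{prop}\label{lower}
If $\beta<\rho(\Lambda)$, then
\begin{equation}\label{incl}
A^{(\beta)}\subset A\cup\pi^{-1}\bigl(F(\Lambda^{[\beta]})\bigr),
\end{equation}
and $A^{(\beta)}$ is nowhere dense in $E$.
\end{prop}

\begin{proof}
We prove \eqref{incl} by induction on $\beta$. It is enough to consider a vector $u\in A^{(\beta)}\setminus A$ with $e_\oo^*(\pi u)\ne0$.

If $\beta=0$, then $u$ is a norm limit of elements of $A$. Proposition \ref{orbit} and the last assertion of Proposition \ref{onestep} give $\pi u\in M_t$ for some $t\in\Lambda$.

Let $\beta\ge1$. By the induction hypothesis, $u$ is the weak limit of a sequence $(u^j)_j$ in $A\cup\pi^{-1}(F(\Lambda^{[<\beta]}))$. We may assume that $e_\oo^*(\pi u^j)\ne0$ for all $j$. After passing to a subsequence, one of two cases occurs. Either all the $u^j$ belong to $A$, and Proposition \ref{orbit} applies. Or each $\pi u^j$ belongs to $M_{\tau_j}$ for some $\tau_j\in\Lambda^{[<\beta]}$. In both cases $\Delta_{\tau_j}(\pi u^j)\to0$ for suitable nodes $\tau_j\in\Lambda^{[<\beta]}$. This set does not contain $\oo$, so Proposition \ref{onestep} gives $\pi u\in M_s$ with $s\in\Lambda^{[\beta]}$. This proves \eqref{incl}.

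Now let $F_1=F(\{(n):n\ge1\})$. This is a countable union of closed hyperplanes of $Y$, and it is norm closed by the last assertion of Proposition \ref{onestep}. Every $M_t$ with $t\ne\oo$ is contained in $F_1$, and $\oo\notin\Lambda^{[\beta]}$. By \eqref{incl}, applied to $\beta$ and to $0$,
\[A^{(\beta)}\subset A^{(0)}\cup\pi^{-1}(F_1)\subset A\cup\pi^{-1}(F_1).\]
The middle set is closed. The last one is covered by countably many proper closed subspaces of $E$, so it has empty interior. Hence $A^{(\beta)}$ is nowhere dense.
\end{proof}

\emph{Step 3: upper bounds.} Let $\D_1$ be the dense subspace of finitely supported elements of $E$. For $t\in\TT$ and $\Omega\subset\TT$, put
\[E_t=\{u\in E:\ u_m\in M_t\text{ for all }m\in\Z\},\qquad\D(\Omega)=\bigcup_{t\in\Omega}(E_t\cap\D_1).\]
Note that $E_\oo=E$.

\begin{prop}\label{climb}
If $s\in\Omega^{[\beta]}$, then $E_s\subset\D(\Omega)^{(\beta)}$. In particular, $\D(\Omega)^{(\rho(\Omega))}=E$ whenever $\rho(\Omega)<\infty$.
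\end{prop}

\begin{proof}
We argue by induction on $\beta$. The case $\beta=0$ holds because $E_s\cap\D_1$ is dense in $E_s$. Let $\beta\ge1$. If $s\in\Omega^{[<\beta]}$, the induction hypothesis suffices. So assume that $s\cat n\in\Omega^{[<\beta]}$ for all $n$ in an infinite set $J$.

Let $\widehat N_n$ be the operator on $E$ which applies $N_{s\cat n}$ to every coordinate. The slope $c_{s\cat n}$ does not depend on $n$, so these operators are uniformly bounded. If $u\in\D_1$, each of the finitely many nonzero coordinates of $\widehat N_nu$ is a bounded multiple of $e_{s\cat n}$. Thus $\widehat N_nu\to0$ weakly. By density, the same holds for every $u\in E$.

Let $u\in E_s$. The operator $I-N_{s\cat n}$ takes values in $\ker\psi_{s\cat n}$ and does not change the values of $\psi_r$ for $\oo\ne r\preceq s$. Hence $u-\widehat N_nu\in E_{s\cat n}$. For $n\in J$, these vectors belong to $\bigcup_{\delta<\beta}\D(\Omega)^{(\delta)}$ by the induction hypothesis, and they converge weakly to $u$. So $u\in\D(\Omega)^{(\beta)}$.
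\end{proof}

\begin{prop}\label{times}
We have $T^nx\to0$ for every $x\in\D_1$. Let $t\in L'$ and $y\in E_t\cap\D_1$, and let $k$ run through the infinite set $\{k:t_k=t\}$. Then the vectors $w_k=T^{-2a_k}y$ form a bounded sequence, which tends to $0$ if $t\in L$.
\end{prop}

\begin{proof}
For $n>m$, formula \eqref{powers} gives $(T^nx)_{m-n}=(1+n-m)^{-1}W_m^{-1}x_m$. This proves the first assertion.

Take $k$ with $t_k=t$, so large that $y$ is supported in $[-k,k]$. Let $|m|\le k$. Then $m+2a_k\in I_k$. Also $W_m^{-1}y_m\in M_t$, since $W_m$ commutes with $P_t$. Therefore
\[(w_k)_{m+2a_k}=W_{m+2a_k}W_m^{-1}y_m=\omega_{m+2a_k}\,d_{m+2a_k}\,W_m^{-1}y_m.\]
By \eqref{ak},
\[\omega_{m+2a_k}\,d_{m+2a_k}\le4a_k\max\{\theta_t^{\,a_k-k},\varepsilon_k\}\le4\max\{1/k,\ a_k\varepsilon_k\}.\]
Thus $\|w_k\|\le4\max\{1/k,a_k\varepsilon_k\}\sum_m\|W_m^{-1}y_m\|$, where the sum is finite and independent of $k$. It remains to note that $a_k\varepsilon_k$ equals $0$ if $t\in L$, and $\kappa_t$ if $t\in L'\setminus L$.
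\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
For (i), take $\D_2=\D(L)$, respectively $\D_2=\D(L')$. For a target $y\in E_t\cap\D_1$, use the times $2a_k$ with $t_k=t$. Propositions \ref{climb} and \ref{times} give all the hypotheses of Theorem \ref{criterion}. Property (ii) is Proposition \ref{lower}.

For (iii), note that each $W_m$ is determined by whether at most one node belongs to $L$. Hence, for $u\in\D_1$, the map $L\mapsto T_{L,L}u$ is locally constant. Since $\|T_{L,L}\|\le4$, this map is continuous for every $u\in E$.
\end{proof}

We now pass from $E$ to spaces containing it as a complemented subspace.

\begin{proof}[Proof of Theorem \ref{main}]
We have $X\cong E\oplus G$, with $E$ as in Theorem \ref{technical}. Since $E\cong E\oplus E$, we may assume that $G$ is infinite dimensional. By Proposition \ref{derived}, all the properties at stake are invariant under isomorphisms, so we work on $E\oplus G$. Let $R$ be an invertible mixing operator on $G$ (Proposition \ref{mixing}), and put
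\[S_{L,L'}=T_{L,L'}\oplus R.\]
Theorem \ref{criterion} and Theorem \ref{technical}(i) give $\ho(S_{L,L'})\le\rho(L)$ and $\so(S_{L,L'})\le\rho(L')$.

The projection onto $E$ maps orbits of $S_{L,L'}$ onto orbits of $T_{L,L'}$, and likewise for projective orbits. By Proposition \ref{derived}(b) and Theorem \ref{technical}(ii), for $\beta<\rho(L)$ the $\beta$-th derived set of any orbit of $S_{L,L'}$ lies in $B\times G$, with $B$ nowhere dense in $E$. It is therefore nowhere dense. The same holds for projective orbits when $\beta<\rho(L')$. Consequently,
\begin{equation}\label{orders}
\ho(S_{L,L'})=\rho(L),\qquad\so(S_{L,L'})=\rho(L').
\end{equation}
By Proposition \ref{tree}, there are sets $L$ and $L''$ of ranks $\alpha$ and $\gamma$, and $L'=L\cup L''$ has rank $\gamma$. The operator $S_{L,L'}$ has all the required properties.
\end{proof}

\section{Remarks on the criterion and on the orders}\label{s5}

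The usual criteria of linear dynamics assert the existence of countably many vectors and integers subject to Borel conditions. Any statement of that form defines an analytic set of operators. Theorem \ref{analytic} therefore shows that no such criterion, without a transfinite parameter or something equally complex, characterizes weak sequential hypercyclicity.

Recall that a subtree of $\TT$ is a nonempty subset closed under initial segments. It is well-founded if it has no infinite branch. The subtrees form a closed subset of $\{0,1\}^{\TT}$, in which the well-founded ones form a non-analytic set \cite[Sections 27.A and 32.B]{Ke}. The domination argument below is a standard way of coding well-foundedness.

\begin{proof}[Proof of Theorem \ref{analytic}]
Say that a node $t$ dominates a node $s$ if they have the same length and each entry of $t$ is at least the corresponding entry of $s$. For a subtree $\Sigma$, let $L(\Sigma)$ be the set of nodes which dominate no element of $\Sigma$. Each node dominates only finitely many nodes, so $\Sigma\mapsto L(\Sigma)$ is continuous. We claim that $L=L(\Sigma)$ has rank $\rho(L)<\infty$ if and only if $\Sigma$ is well-founded.

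Suppose that $\Sigma$ has an infinite branch, and let $H$ be the set of nodes which dominate an initial segment of this branch. Then $\oo\in H$ and $H\cap L=\emptyset$. Moreover, all but finitely many children of any element of $H$ belong to $H$. By induction, $H\cap L^{[\beta]}=\emptyset$ for all $\beta$. Hence $\rho(L)=\infty$.

Conversely, suppose that $\rho(L)=\infty$, and let $\Omega$ be the union of all the sets $L^{[\beta]}$. A node with infinitely many children in $\Omega$ belongs to $\Omega$, since a countable set of countable ordinals has a countable upper bound. So every node outside $\Omega$ has a child outside $\Omega$. Starting from $\oo$, we obtain an infinite sequence none of whose initial segments lies in $L$. The elements of $\Sigma$ dominated by these segments form an infinite, finitely branching tree. By K\"onig's lemma, $\Sigma$ has an infinite branch. The claim is proved.

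By Theorem \ref{technical}(iii), the map $\Sigma\mapsto S_{L(\Sigma),L(\Sigma)}$ is continuous for the strong operator topology. By \eqref{orders} and the claim, the preimage under this map of each of the two sets in the statement is the set of well-founded subtrees. Borel preimages of analytic sets are analytic, so neither set is analytic.
\end{proof}

\begin{rem}
The last assertion of Theorem \ref{main} shows that our orders do not arise merely from a missing norm closure. That weaker phenomenon does occur, and it gives a soft answer to (Q2). Let $U$ be multiplication by $z$ on the complex space $L^2(\mu)$, where $\mu$ is a continuous probability measure on a Kronecker set. This is the weakly supercyclic unitary operator of Bayart and Matheron \cite{BM2}.

If $x\neq0$ and $\lambda_jU^{n_j}x\to f$ weakly, then $(\lambda_j)_j$ is bounded, so $|f|\le C|x|$ almost everywhere for some $C$. Hence $(\K\Orb_U(x))^{(1)}\subset xL^\infty(\mu)\ne L^2(\mu)$. On the other hand, the powers of $z$ are weak$^*$ dense in the unit ball of $L^\infty(\mu)$. For $x=1$ the first derived set is thus $L^\infty(\mu)$, which is norm dense. So $\so(U)=2$, and the weak $1$-sequential supercyclicity attributed to $U$ in the introduction of \cite{Sh} holds only up to norm closure. This example has no bearing on (Q1), as all its orbits are bounded.
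\end{rem}

\section{Elementary results}\label{s6}

\begin{prop}\label{derived}
Let $A$ be a subset of a separable Banach space $X$, and let $\alpha$ be a countable ordinal.
\begin{enumerate}
\item[(a)] $A^{(1)}$ is the set of weak limits of sequences in $A$. If $B\subset A^{(0)}$, then $B^{(\alpha)}\subset A^{(\alpha)}$.
\item[(b)] $Q(A^{(\alpha)})\subset(QA)^{(\alpha)}$ for every bounded operator $Q$ from $X$ to a Banach space. Also, $A^{(\alpha)}\times G\subset(A\times G)^{(\alpha)}$ for every Banach space $G$.
\item[(c)] $A$ lies in no proper weakly sequentially closed set if and only if $A^{(\beta)}=X$ for some countable ordinal $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Any sequence in $A^{(0)}$ differs from a sequence in $A$ by a norm null sequence. This gives the first part of (a). The rest of (a) and (b) follows by induction on $\alpha$.

The union of all the $A^{(\beta)}$ is weakly sequentially closed, because a sequence in it lies in a single $A^{(\beta)}$. By induction, this union is contained in every weakly sequentially closed set containing $A$. If it equals $X$, then some $A^{(\beta)}$ contains a countable norm dense set, and so $A^{(\beta+1)}=X$. This proves (c).
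\end{proof}

\begin{prop}\label{tree}
Every countable ordinal, as well as $\infty$, is the rank of a subset of $\TT$. Moreover, $\rho(L_1\cup L_2)=\min\{\rho(L_1),\rho(L_2)\}$.
\end{prop}

\begin{proof}
Induction and the pigeonhole principle give $(L_1\cup L_2)^{[\beta]}=L_1^{[\beta]}\cup L_2^{[\beta]}$, which implies the second assertion. The empty set has rank $\infty$, and $\{\oo\}$ has rank $0$.

Let $\alpha\ge1$ and suppose that all smaller ordinals are ranks. If $\alpha$ is a successor, let every $\alpha_n$ be its predecessor. If $\alpha$ is a limit, let $(\alpha_n)_{n\ge1}$ increase strictly to $\alpha$. Choose sets $L_n$ of rank $\alpha_n$, and let $L$ consist of the concatenations $(n)\cat t$ with $n\ge1$ and $t\in L_n$. By induction on $\beta$, we have $(n)\cat t\in L^{[\beta]}$ if and only if $t\in L_n^{[\beta]}$. Thus $\oo\in L^{[\beta]}$ if and only if $\alpha_n<\beta$ for infinitely many $n$, that is, if and only if $\beta\ge\alpha$.
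\end{proof}

\begin{prop}\label{biorth}
A separable Banach space $Y$ without the Schur property has a biorthogonal system $(e_n,e_n^*)_n$ such that $\|e_n\|=1$, $\sup_n\|e_n^*\|<\infty$, $e_n\to0$ weakly and $e_n^*\to0$ weak$^*$.
\end{prop}

\begin{proof}
The space contains a normalized weakly null sequence. By the Bessaga--Pe\l czy\'nski selection principle \cite[Section 1.5]{AK}, such a sequence has a basic subsequence $(e_n)_n$. Its coefficient functionals have uniformly bounded Hahn--Banach extensions $f_n\in Y^*$. Since $Y$ is separable, after passing to a subsequence we may assume that $f_n\to f$ weak$^*$. Then $f(e_j)=0$ for all $j$, and we take $e_n^*=f_n-f$.
\end{proof}

\begin{prop}[Grivaux]\label{mixing}
Every separable infinite dimensional Banach space $G$ supports an invertible mixing operator.
\end{prop}

\begin{proof}
By \cite{OP}, there is a biorthogonal system $(g_n,g_n^*)_{n\ge1}$ such that the $g_n$ have norm one and span a dense subspace, and $C=\sup_n\|g_n^*\|<\infty$. Put
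\[R=I+\frac1{2C}\sum_{n\ge1}2^{-n}g_{n+1}^*\otimes g_n.\]
Then $\|R-I\|\le1/2$, so $R$ is invertible. The operator $\ell^1\to G$ which sends the unit vectors to the $g_n$ has dense range. It intertwines $R$ with $I+B_w$, where $B_w$ is a backward shift on $\ell^1$ with bounded positive weights. Every such operator $I+B_w$ is mixing \cite[Section 2]{Gr}, and hence so is $R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Math. 233, Springer, 2006.
\bibitem{AF} A. V. Arhangel'ski\u{\i} and S. P. Franklin, \emph{Ordinal invariants for topological spaces}, Michigan Math. J. 15 (1968), 313--320.
\bibitem{BGM} C. Badea, S. Grivaux and V. M\"uller, \emph{Epsilon-hypercyclic operators}, Ergodic Theory Dynam. Systems 30 (2010), 1597--1606.
\bibitem{B} F. Bayart, \emph{Epsilon-hypercyclic operators on a Hilbert space}, Proc. Amer. Math. Soc. 138 (2010), 4037--4043.
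\bibitem{BM2} F. Bayart and \'E. Matheron, \emph{Hyponormal operators, weighted shifts and weak forms of supercyclicity}, Proc. Edinb. Math. Soc. 49 (2006), 1--15.
\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.
\bibitem{BCS} J. B\`es, K. C. Chan and R. Sanders, \emph{Every weakly sequentially hypercyclic shift is norm hypercyclic}, Math. Proc. R. Ir. Acad. 105A (2005), 79--85.
\bibitem{CS} K. C. Chan and R. Sanders, \emph{A weakly hypercyclic operator that is not norm hypercyclic}, J. Operator Theory 52 (2004), 39--59.
\bibitem{Gr} S. Grivaux, \emph{Hypercyclic operators, mixing operators, and the bounded steps problem}, J. Operator Theory 54 (2005), 147--168.
\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.
\bibitem{Ku} C. S. Kubrusly, \emph{Weak supercyclicity -- an expository survey}, arXiv:2405.02752 (2024).
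\bibitem{O} M. I. Ostrovskii, \emph{Weak$^*$ sequential closures in Banach space theory and their applications}, in: General topology in Banach spaces, Nova Science Publishers, 2001, 21--34.
\bibitem{OP} R. I. Ovsepian and A. Pe\l czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. 54 (1975), 149--159.
\bibitem{Sh} S. Shkarin, \emph{Non-sequential weak supercyclicity and hypercyclicity}, J. Funct. Anal. 242 (2007), 37--77; arXiv:1209.1462.
\bibitem{TG} S. Tapia-Garc\'ia, \emph{An epsilon-hypercyclicity criterion and its application on classical Banach spaces}, arXiv preprint, March 2021.
\end{thebibliography}

\end{document}
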